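\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bi}{\mathrm{b}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Concentration for random tours with power weights]{Edge lengths and concentration for random travelling salesman tours with power weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{travelling salesman problem, bipartite tour, power-weighted edges, longest edge, concentration.}
\subjclass[2020]{Primary 60D05; secondary 90C27; 60E15; 49Q22}

\begin{abstract}
We consider the cheapest tour through a random sample in the unit cube, and the cheapest tour alternating between two samples, when an edge costs the $\alpha$-th power of its length. For every $\alpha>1$ and $d\ge2$, we show that all moments of the edge lengths of an optimal tour have their natural order and that the optimal cost is concentrated. For both kinds of tour, this solves a problem of D'Achille, Mattesini and Trevisan, who obtained concentration for $d\ge3$ and $\alpha<d^2/2$. For $d\ge3$ we also prove that the rescaled cost of the alternating tour converges, which was known for $\alpha<d$. The starting point is an idea from directed polymers: a convex cost prevents a minimizer from making long jumps.
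\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the random Euclidean travelling salesman problem, in its monopartite and bipartite forms, with edge cost $|e|^\alpha$. For background see \cite{Ste,Yuk,BB}. When $\alpha>1$ the cost violates the triangle inequality, and the effect of moving a point depends on the lengths of the optimal edges near it. In dimension $d\ge3$, D'Achille, Mattesini and Trevisan \cite{DMT} obtained two results for such tours and for bipartite matchings: (i) with high probability, the longest optimal edge is at most $n^{-\alpha/(d(\alpha+d))+o(1)}$; (ii) the cost is concentrated on the scale of its mean if $\alpha<d^2/2$. They single out concentration for arbitrary $\alpha$ as the central open problem in this direction. As a route to it, they conjecture that an $\alpha$-optimal matching satisfies $\E\sum_e|e|^q\le Cn^{1-q/d}$ for all $q$, and they propose the same for both kinds of tour. For matchings on the torus, Goldman, Koch and Trevisan \cite{GKT} have since proved this bound up to logarithmic factors, and deduced concentration for all $\alpha\ge2$. Their proof rests on a regularity theory for optimal transport plans. The edges of an optimal tour need not form such a plan, since a tour has to be connected.

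We prove the moment bound, with no logarithmic loss, and the concentration for both kinds of tour and all $\alpha>1$. The strategy is taken from Nakajima's work on directed polymers with unbounded jumps \cite{Nak}. There, convexity makes it profitable to split a long jump through intermediate points. This excludes long jumps deterministically once the large vacant regions have been filled with artificial points, and concentration follows. In our setting the intermediate points are already used by the tour, so every modification must be followed by a reconnection into one cycle.

\subsection{Setting of models}
Fix $d\ge2$ and $\alpha>1$. A \emph{tour} of a finite configuration $\omega\subset\R^d$ is an oriented cycle visiting each point once. An edge $x\to y$ has \emph{tail} $x$, \emph{head} $y$ and Euclidean length $|x-y|$. The cost of a tour is $\sum_e|e|^\alpha$, and $T(\omega)$ is the minimal cost. Given distinct points $x_1,\dots,x_n,y_1,\dots,y_n$, a \emph{bipartite tour} is a tour of these points in which $x$-points and $y$-points alternate.

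Let $X_i,Y_i$, $i\ge1$, be independent and uniform on $[0,1]^d$, and let $n\ge3$. Put $T_n=T(\{X_1,\dots,X_n\})$, and let $T_n^\bi$ be the minimal cost of a bipartite tour of $(X_i)_{i\le n}$ and $(Y_i)_{i\le n}$. We write $\pi_n$ and $\pi_n^\bi$ for any measurable choices of optimal tours.

For $\mathbf x=(x_i)_{i\le n}$ in $[0,1]^d$, let $W_q(\mathbf x)$ be the $q$-Wasserstein distance between $n^{-1}\sum_i\delta_{x_i}$ and the uniform measure. Set
\[
r_n=\sqrt{(\log n)/n}\quad(d=2),\qquad r_n=n^{-1/d}\quad(d\ge3).
\]
It is known \cite{AKT,Led,GT21} that for every $q\ge1$,
\begin{equation}\label{AKT}
\E\big[W_q(X_1,\dots,X_n)^q\big]\le C_qr_n^q.
\end{equation}
The means of $T_n$ and $T_n^\bi$ are of order $n^{1-\alpha/d}$ and $nr_n^\alpha$ respectively.

The constants $C,c>0$ may change from line to line. They depend only on $d$ and $\alpha$, unless a subscript shows a further parameter.

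\subsection{Main results}
We begin with the monopartite tour.

\begin{thm}\label{edge}
For all $i\le n$ and $t>0$,
\[
\PP\big(\pi_n\text{ has an edge at }X_i\text{ longer than }tn^{-1/d}\big)\le Ce^{-ct^d}.
\]
\end{thm}

The largest nearest-neighbour distance in the sample is of order $(\log n/n)^{1/d}$ with high probability \cite{Pen}. Theorem \ref{edge} therefore gives the following.

\begin{cor}
For every $q>0$, $\E\sum_{e\in\pi_n}|e|^q\le C_qn^{1-q/d}$. With probability tending to one, the length of the longest edge of $\pi_n$ lies between $c(\log n/n)^{1/d}$ and $C(\log n/n)^{1/d}$.
\end{cor}

\begin{thm}\label{conc}
For all $t>0$,
\[
\PP\big(|T_n-\E T_n|>tn^{-\alpha/d}\big)\le C\exp\big(-c\min\{t^2/n,\ t^{d/\alpha}\}\big).
\]
In particular, $\operatorname{Var}T_n\le Cn^{1-2\alpha/d}$.
\end{thm}

The variance bound is also an improvement in the range covered by \cite{DMT}, whose bounds are larger by a factor of at least $n^{2/d}$. For $\alpha=1$ and $d=2$, estimates of the types in Theorems \ref{edge} and \ref{conc} are due to Rhee and Talagrand \cite{RT92,RT89}.

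For the bipartite tour, the main estimate is deterministic.

\begin{thm}\label{CZ}
Let $q>\alpha$. Every optimal bipartite tour $\pi$ of two $n$-point families $\mathbf x,\mathbf y$ in $[0,1]^d$ satisfies
\[
\frac1n\sum_{e\in\pi}|e|^q\le C_q\big(n^{-q/d}+W_q(\mathbf x)^q+W_q(\mathbf y)^q\big).
\]
\end{thm}

Together with \eqref{AKT} and the inequalities of H\"older and Markov, this yields the conjectured bound.

\begin{cor}\label{mom}
For every $q>0$, $\E\sum_{e\in\pi_n^\bi}|e|^q\le C_qnr_n^q$. For all $\delta,k>0$, the longest edge of $\pi_n^\bi$ exceeds $n^{-1/d+\delta}$ with probability $O(n^{-k})$.
\end{cor}

\begin{thm}\label{concb}
For all $p\ge2$ and $t>0$,
\[
\PP\big(|T_n^\bi-\E T_n^\bi|>t\,nr_n^\alpha\big)\le C_p\,(t\sqrt n\,r_n)^{-p}.
\]
\end{thm}

Since $\sqrt n\,r_n\to\infty$, this is concentration on the scale of the mean for every $d\ge2$. Our last result is a limit theorem of Beardwood--Halton--Hammersley type. It was proved for $\alpha<d/2$ by Barthe and Bordenave \cite{BB}, and for $\alpha<d$ by Goldman and Trevisan \cite{GT24}.

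\begin{thm}\label{limit}
For $d\ge3$ and every $\alpha>1$, $n^{\alpha/d-1}T_n^\bi$ converges almost surely to a constant in $(0,\infty)$.
\end{thm}

\begin{remark}
For $\alpha>d$, the exponent $d/\alpha$ in Theorem \ref{conc} cannot be improved. Indeed, if $Cn\le t\le cn^{\alpha/d}$, then with probability at least $\exp(-Ct^{d/\alpha})$ no other point lies within $t^{1/\alpha}n^{-1/d}$ of $X_1$, and this forces $T_n\ge2tn^{-\alpha/d}$. We do not claim that Theorem \ref{concb} gives the true order of fluctuations. Our edge bounds need strict convexity, and do not cover the endpoint $\alpha=1$ of the conjecture in \cite{DMT}.
\end{remark}

\begin{remark}
Comparing a long edge with the edges near its midpoint is also the geometric step in \cite{DMT}; for transport plans see \cite{BJR,GO}. Approximating displacements by solutions of an elliptic equation is an idea of Goldman and Otto \cite{GO}, developed for power costs in \cite{Koch,GKT}. The level set iteration is modelled on \cite{CP}. What makes these methods available for tours is Lemma \ref{pot}, which provides approximate dual potentials in spite of the connectivity constraint.
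\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:edges} starts with the key lemma and then proves Theorems \ref{edge} and \ref{CZ}. The first proof is short, and the second is the main part of the work. Theorems \ref{conc} and \ref{concb} are proved in Section \ref{sec:conc}, and Theorem \ref{limit} in Section \ref{sec:limit}.

\section{Proof of the bounds on edge lengths}\label{sec:edges}
Until the end of Section \ref{sec:mono}, we dilate space by $L=n^{1/d}$. The points then lie in the cube $Q=[0,L]^d$ of volume $n$.

\subsection{Key lemma (Splitting a long edge)}
Since $\alpha>1$, we can fix $\eps\in(0,1/10)$ such that
\begin{equation}\label{eps}
2(\tfrac12+3\eps)^\alpha+(6\eps)^\alpha<1.
\end{equation}
An edge of a bipartite tour is called \emph{forward} if its tail is an $x$-point. In a monopartite tour, all edges are called forward.

\begin{lem}\label{key}
In an optimal tour of either kind, let $e$ be a forward edge with length $\ell>0$ and midpoint $w$. Among the forward edges with tail in $B(w,2\eps\ell)$, at most one has length $\le\eps\ell$.
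\end{lem}

\begin{proof}
Suppose there are two. Their endpoints lie in $B(w,3\eps\ell)$. List them and $e$ in cyclic order as $a_1\to b_1$, $a_2\to b_2$, $a_3\to b_3$. Replacing these by $a_1\to b_2$, $a_3\to b_1$, $a_2\to b_3$ exchanges two consecutive pieces of the tour, and so gives a tour of the same kind. Two of the new edges have length at most $(\frac12+3\eps)\ell$, and the third has length at most $6\eps\ell$. By \eqref{eps} the cost has decreased.
\end{proof}

\subsection{Monopartite case}
In this case, few long edges can start close to one another. The argument is a standard one for 2-opt moves; see \cite{CKT}.

\begin{lem}\label{pack}
There is $k_0=k_0(d)$ such that, in an optimal monopartite tour, at most $k_0$ edges longer than $2r$ have their tails in a given set of diameter at most $r$.
\end{lem}

\begin{proof}
Cover the unit sphere by $k_0$ sets of diameter at most $1/2$. Among $k_0+1$ such edges there would be two, $a\to b$ and $a'\to b'$, with directions in the same set and lengths $\ell\ge\ell'>2r$. Then $|a-a'|<\ell'$ and $|b-b'|\le r+(\ell-\ell')+\ell'/2<\ell$. Reversing the piece from $b$ to $a'$ replaces the two edges by $a\to a'$ and $b\to b'$, and lowers the cost.
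\end{proof}

By a \emph{dyadic cube} we mean a cube of side at least $1$ obtained from $Q$ by repeated halving. It is \emph{sparse} for $\omega$ if it contains at most $k_0+1$ points of $\omega$. Put $C_0=8\sqrt d/\eps$ and
\[
R_\omega(x)=\max\big(\{1\}\cup\{s:\text{some sparse cube of side $s$ is within $C_0s$ of $x$}\}\big).
\]
Adding points to $\omega$ can only decrease $R_\omega$.

\begin{lem}\label{local}
In an optimal tour of $\omega\subset Q$, the edges at $x\in\omega$ have length at most $C_0R_\omega(x)$.
\end{lem}

\begin{proof}
Let such an edge have length $\ell>C_0$ and midpoint $w$. By Lemmas \ref{key} and \ref{pack}, the ball $B(w,\eps\ell/4)$ contains at most $k_0+1$ points. Let $s$ be the largest dyadic side with $\sqrt d\,s<\eps\ell/4$. Then $\ell\le C_0s$, and the dyadic cube of side $s$ containing $w$ is sparse. Hence $R_\omega(x)\ge s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{edge}]
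Take at least $n/3$ independent uniform points in $Q$. The number falling in $j$ given dyadic cubes of side $s$ is binomial with mean at least $js^d/3$. By Chernoff's bound,
\begin{equation}\label{chernoff}
\PP(\text{these $j$ cubes are all sparse})\le e^{-js^d/24}\qquad\text{if }s^d\ge6(k_0+1).
\end{equation}
Let $\omega$ be the sample without $X_i$. For each $s$, only boundedly many cubes of side $s$ are within $C_0s$ of $X_i$. Summing \eqref{chernoff} over dyadic $s>t$ gives $\PP(R_\omega(X_i)>t)\le Ce^{-ct^d}$. Now apply Lemma \ref{local}.
\end{proof}

\subsection{Bipartite case: a local length scale}
Lemma \ref{pack} fails for bipartite tours, because a surplus of $x$-points can force many long parallel edges. We outline how this abundance is used instead. Most edges have an almost identical twin. One twin can keep the tour connected while the other is reassigned freely, so the forward edges nearly satisfy the optimality conditions of a transport problem. It follows that, on a large ball, they are close to a vector field which solves an elliptic equation and is bounded in the interior. Hence edges much longer than the local average are rare, and iterating this over the scales gives all moments.

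Label the points so that the forward edges of the optimal tour are $x_i\to y_i$, and put $v_i=y_i-x_i$. By \cite{GM}, the optimal transport for the cost $|\cdot|^q$ from Lebesgue measure on $Q$ to $\sum_i\delta_{x_i}$ is given by a map. Thus, after discarding a null set, $Q$ is partitioned into cells $A_i$ of volume one such that
\begin{equation}\label{mono}
|z-x_i|^q+|z'-x_j|^q\le|z-x_j|^q+|z'-x_i|^q\qquad(z\in A_i,\ z'\in A_j).
\end{equation}
Let $A_i'$ be the corresponding cells of the $y_i$. For $z\in A_i\cap A_j'$, set
\[
h(z)=\max\{|z-x_i|,|z-y_j|\},\qquad v(z)=v_i,\qquad V(z)=|v_i|.
\]
Reversing the tour turns the other $n$ edges into forward edges. So Theorem \ref{CZ} follows from
\begin{equation}\label{goal}
\int_QV^q\le C_q\int_Q(1+h)^q.
\end{equation}

Let $K$ be a large constant, eventually chosen in terms of $d,\alpha,q$. Constants without the subscript $K$ do not depend on it. We assume $L\ge K$, since otherwise \eqref{goal} is trivial. Define on $Q$
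\begin{align*}
H(z)&=\sup_{z'}\big\{K(1+h(z'))-\eps|z-z'|\big\},\\
m(z)&=\max\Big\{H(z),\ \max_i\big(|v_i|-\eps|z-x_i|\big)\Big\}.
\end{align*}
Both functions are $\eps$-Lipschitz, and
\begin{equation}\label{m}
m\ge H\ge K,\qquad h\le H/K,\qquad |v_i|\le m(x_i).
\end{equation}
In particular, $m$ is within a factor $2$ of $m(z)$ on $B(z,5m(z))$, and the segment $[x_i,y_i]$ and the cells $A_i,A_i'$ lie in $B(x_i,2m(x_i))$. We use these facts without further mention.

We extend the picture to $\R^d$ by repeated reflection in the faces of $Q$, keeping the notation $x_i,y_i,v_i,A_i,A_i'$ for the reflected edges and cells. Scalar functions are extended by composition with the folding map $\R^d\to Q$, which is $1$-Lipschitz. The Lipschitz bounds and \eqref{m} are preserved. We write $(f)_B$ for the average of $f$ over $B$, and $\mathcal M$ for the Hardy--Littlewood maximal operator.

\begin{lem}\label{apriori}
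We have $\int_QV^\alpha\le C\int_QH^\alpha$ and $\int_QH^q\le C_{K,q}\int_Q(1+h)^q$.
\end{lem}

\begin{proof}
There is a measure-preserving surjection $\gamma:[0,n]\to Q$ with $|\gamma(s)-\gamma(t)|\le C|s-t|^{1/d}$, namely a rescaled Peano curve \cite{Mil}. The matrix with entries $|[k-1,k]\cap\gamma^{-1}(A_i)|$ is doubly stochastic, hence an average of permutation matrices. So there is a bijection $k\mapsto i(k)$ with
\[
\sum_k|x_{i(k)}-\gamma(k)|^\alpha\le C\int_Q(1+h)^\alpha.
\]
Choose $j(k)$ likewise for the $y$-points, and visit the pairs $x_{i(k)},y_{j(k)}$ in the order $k=1,3,5,\dots,6,4,2$. This bipartite tour costs at most $C\int_Q(1+h)^\alpha$, which proves the first bound.

Let $\ell=h(z')$, say $\ell=|z'-x_i|$ with $z'\in A_i$, and let $w$ be the midpoint of $[z',x_i]$. As \eqref{eps} also holds with exponent $q$, \eqref{mono} implies $h\ge\eps\ell$ almost everywhere on $B(w,\eps\ell)\cap Q$. Hence $\mathcal M(h1_Q)(z)\ge c_K\ell$ whenever $\eps|z-z'|\le K\ell$. It follows that $H\le K+C_K\mathcal M(h1_Q)$ on $Q$, and the maximal theorem gives the second bound.
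\end{proof}

\begin{lem}\label{spread}
For every $z\in\R^d$ there is $s\ge m(z)$ such that $(V+H)_{B(z,s)}\ge cs$.
\end{lem}

\begin{proof}
By symmetry let $z\in Q$. If $m(z)=H(z)$, take $s=m(z)$. Otherwise some forward edge in $Q$ has length $\ell\ge m(z)$ and tail within $\ell/\eps$ of $z$. Let $w$ be its midpoint, $D=B(w,\eps\ell)\cap Q$ and $s=2\ell/\eps$. Then $D\subset B(z,s)$ and $|D|\ge c\ell^d\ge2$, since $\ell\ge K$.

If $H(w)\ge\eps\ell$, then $H\ge\eps\ell/2$ on $D$. If not, \eqref{m} shows that $x_j\in B(w,2\eps\ell)$ for every cell $A_j\subset Q$ meeting $D$. By Lemma \ref{key}, $V\ge\eps\ell$ on $D$ outside a single cell, which has volume one. The claim follows in both cases.
\end{proof}

\subsection{Bipartite case: approximate potentials}
Let $\beta=\alpha/(\alpha-1)$ and
\[
g(v)=|v|^\alpha/\alpha,\qquad g^*(\xi)=|\xi|^\beta/\beta,\qquad J(\xi)=|\xi|^{\beta-2}\xi.
\]
Then $G(v,\xi):=g(v)+g^*(\xi)-v\cdot\xi$ is nonnegative, and vanishes exactly when $v=J(\xi)$.

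\begin{lem}\label{pot}
Let $\eta>0$ be small, and let $K$ be large in terms of $\eta$. There are Lipschitz functions $\varphi,\psi$ on $\R^d$, and a set of forward edges called exceptional, such that:
\begin{enumerate}
\item[(i)] $\psi(y)-\varphi(x)\le g(y-x)$ for all $x,y$;
\item[(ii)] $|\nabla\varphi|+|\nabla\psi|\le Cm^{\alpha-1}$ almost everywhere, and $|\psi-\varphi|\le Cm^\alpha$;
\item[(iii)] $\delta_i:=g(v_i)-\psi(y_i)+\varphi(x_i)$ is at most $Cm(x_i)^\alpha$, and at most $C\eta\,m(x_i)^\alpha$ if the edge is not exceptional;
\item[(iv)] if $m(z)\le L$, at most $C\eta^{-2d}$ exceptional edges have their tails in $B(z,m(z))$.
\end{enumerate}
\end{lem}

\begin{proof}
We first work in $Q$, and write $m_i=m(x_i)$. Call two forward edges \emph{twins} if
\[
|x_i-x_j|+|y_i-y_j|\le\eta\min\{m_i,m_j\}.
\]
Choose a maximal family of disjoint pairs of twins, and one \emph{representative} in each pair. The unpaired edges are the exceptional ones.

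For the exceptional edges with tail in $B(z,m(z))$, the points $(x_i,y_i)$ lie in $B(z,3m(z))^2$ and are $c\eta m(z)$-separated. So there are at most $C\eta^{-2d}$ of them. On the other hand, for $z\in Q$, every cell $A_i$ meeting $B(z,m(z)/2)$ has $x_i\in B(z,m(z))$. This ball therefore contains at least $|B(z,m(z)/2)\cap Q|\ge cK^d$ tails. For large $K$ we conclude that
\begin{equation}\label{near}
\text{for each $z\in Q$, some representative has both ends in $B(z,3m(z))$.}
\end{equation}

\emph{Step 1: reassigning along a cycle.} Take $k\ge2$ distinct representatives, labelled for the moment by $j\in\Z/k\Z$. Delete them and their twins. The tour falls into $2k$ oriented paths, each from a $y$-point to an $x$-point. Identify the two tails of pair $j$ to a node $\mathsf t_j$, and its two heads to a node $\mathsf h_j$. Regard the paths as arcs between these nodes, and add the arcs $\mathsf t_j\to\mathsf h_j$ and $\mathsf t_j\to\mathsf h_{j+1}$ for every $j$.

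Every node now has in-degree and out-degree two. The graph is connected, because the paths and the arcs $\mathsf t_j\to\mathsf h_j$ already connect it. So it has an Euler circuit. Joining the $2k$ paths in the order of this circuit gives a bipartite tour. For each $j$ it has two new edges: one whose vector is within $\eta m_j$ of $v_j$, and one whose vector $u_j$ is within $\eta(m_j+m_{j+1})$ of $y_{j+1}-x_j$. The first costs the same as the deleted twin, up to $C\eta m_j^\alpha$. By optimality,
\[
\sum_jg(v_j)\le\sum_jg(u_j)+C\eta\sum_jm_j^\alpha.
\]
Convexity gives $g(u+u')\le(1-\eta)^{1-\alpha}g(u)+\eta^{1-\alpha}g(u')$. We apply this with $u=y_{j+1}-x_j$ and $u+u'=u_j$, and use $g(v_j)\le m_j^\alpha$. For a suitable $C_1=C_1(\alpha)$, we get
\begin{equation}\label{cyc}
\sum_ja_j\le\sum_jg(y_{j+1}-x_j),\qquad a_j:=g(v_j)-C_1\eta m_j^\alpha.
\end{equation}
This also holds trivially for $k=1$.

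\emph{Step 2: the potentials.} We follow the usual construction for cyclically monotone sets. On the set of all representatives, give the arc $j\to l$ the weight $g(y_l-x_j)-a_j$. By \eqref{cyc} there is no negative cycle. So the least weight $b_l$ of a walk ending at $l$ is finite, and $b_l\le b_j-a_j+g(y_l-x_j)$. For $x,y\in Q$ put
\[
\psi(y)=\min_j\{b_j-a_j+g(y-x_j)\},\qquad\varphi(x)=\max_{y\in Q}\{\psi(y)-g(y-x)\}.
\]
These functions are Lipschitz and satisfy (i). Since $\psi(y_j)\ge b_j$ and $\varphi(x_j)\le b_j-a_j$, every representative satisfies
\begin{equation}\label{tight}
\psi(y_j)-\varphi(x_j)\ge a_j.
\end{equation}
Moreover, for each $x$ there is a $y$ with equality in (i), and for each $y$ there is such an $x$, namely the minimizing $x_j$.

\emph{Step 3: the gradients.} Suppose equality holds in (i) for $(x,y)$. Let $\ell=|x-y|$ and $w=(x+y)/2$, and take a representative $j$ for $w$ as in \eqref{near}. For small $\eta$ we have $a_j\ge-m(w)^\alpha/\alpha$. By \eqref{tight} and (i),
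\[
g(y-x)+a_j\le g(y-x_j)+g(y_j-x),
\]
and so $\ell^\alpha\le2(\ell/2+3m(w))^\alpha+m(w)^\alpha$. By \eqref{eps} this forces $m(w)>\eps\ell$. As $m$ is $\eps$-Lipschitz, $\min\{m(x),m(y)\}\ge\eps\ell/2$. At interior points of differentiability, $|\nabla\varphi(x)|$ and $|\nabla\psi(y)|$ equal $\ell^{\alpha-1}$. This proves the gradient bounds.

The bound on $\psi-\varphi$ follows from them, (i), \eqref{near} and \eqref{tight}. Then (iii) follows from (ii) and \eqref{tight}. Finally, extend everything by reflection. Property (i) persists because the folding map is $1$-Lipschitz, and (iv) holds because a ball of radius at most $L$ meets boundedly many copies of $Q$.
\end{proof}

\subsection{Bipartite case: comparison on a large ball}
We need the interior gradient bound for the $\beta$-Laplace equation, $1<\beta<\infty$ \cite{DiB,Lew}. If $W\in W^{1,\beta}(B_{2R})$ is a weak solution of $\operatorname{div}J(\nabla W)=0$, then
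\begin{equation}\label{lip}
\sup_{B_R}|\nabla W|^\beta\le C(|\nabla W|^\beta)_{B_{2R}}.
\end{equation}
Here and below, the balls $B_r$ have a common, arbitrary centre. We also use that, for every $\kappa>0$,
\begin{align}
|v-J(\xi)|^\alpha&\le\kappa|v|^\alpha+C_\kappa G(v,\xi),\label{hom1}\\
|J(\xi)-J(\xi')|^\alpha&\le\kappa|\xi|^\beta+C_\kappa(J(\xi)-J(\xi'))\cdot(\xi-\xi').\label{hom2}
\end{align}
To see \eqref{hom1}, normalize by homogeneity so that $|v|^\alpha+|\xi|^\beta=1$. Then $G$ is positive on the compact set where $|v-J(\xi)|^\alpha\ge\kappa|v|^\alpha$. The proof of \eqref{hom2} is the same.

\begin{lem}\label{comp}
There is $C_*=C_*(d,\alpha)$ with the following property. Let $\tau>0$, and let $K$ be large in terms of $\tau$. Suppose that $R\le L$ and $m\le R/K$ on $B_{8R}$, and define $M$ by $M^\alpha R^d=\int_{B_{8R}}m^\alpha$. Then
\[
\int_{B_R}(V-C_*M)_+^\alpha\le\tau M^\alpha R^d.
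\]
\end{lem}

\begin{proof}
Put $\cE=M^\alpha R^d$. Note that $M\le CR/K$ and $\int_{B_{8R}}m\le CMR^d$. If an edge or one of its two cells meets $B_{7R}$, then their union has diameter at most $CR/K$.

We take $\eta$ small, then $K$ large in terms of $\eta$, and use Lemma \ref{pot}. Write $a\approx b$ if $|a-b|\le C\eta\cE$. Errors of size $C_\eta\cE/K$ are of this form.

Let $\zeta_r$ be a standard radial mollifier of radius $r$, and put $U=\varphi*\zeta_{\eta R}$ and $\xi=\nabla U$. By Lemma \ref{pot}(ii), $\int_{B_{8R}}|\nabla\varphi|^\beta\le C\cE$, and $|\psi-\varphi|\le C\eta Rm^{\alpha-1}$ on $B_{8R}$. So on $B_{7R}$,
\begin{gather}
|\xi|+R|\nabla\xi|\le C_\eta M^{\alpha-1},\qquad\|\xi\|_{L^\beta}\le C\cE^{1/\beta},\label{U1}\\
\|\varphi-U\|_{L^\beta}+\|\psi-U\|_{L^\beta}\le C\eta R\,\cE^{1/\beta}.\label{U2}
\end{gather}
By \eqref{U1} and the homogeneity of $J$, there is $\sigma=\sigma(\eta)\in(0,1/2)$ such that
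\begin{equation}\label{U3}
|J(\xi(z))-J(\xi(z'))|\le\eta M\qquad(z,z'\in B_{7R},\ |z-z'|\le\sigma R).
\end{equation}

\emph{Step 1: $v$ is close to $J(\xi)$.} Take $\chi$ with $1_{B_{3R}}\le\chi\le1_{B_{4R}}$ and $|\nabla\chi|\le C/R$, and put $\chi_i=\chi(x_i)$. As the cells have volume one, $\sum_i\chi_im(x_i)^\alpha\le C\cE$. For exceptional edges we use instead
\[
m(x_i)^\alpha\le CK^{-d}\int_{B(x_i,m(x_i)/2)}m^\alpha,
\]
where by Lemma \ref{pot}(iv) the balls overlap at most $C\eta^{-2d}$ times. Hence Lemma \ref{pot}(iii) gives $\sum_i\chi_i\delta_i\approx0$. By \eqref{U1}, when $\chi_i\ne0$,
\[
|U(y_i)-U(x_i)-v_i\cdot\xi(x_i)|\le C_\eta M^{\alpha-1}m(x_i)/K.
\]
With $f_0=\varphi-U$ and $f_1=\psi-U$, it follows that
\[
\sum_i\chi_iG(v_i,\xi(x_i))\approx\sum_i\chi_i\big\{f_1(y_i)-f_0(x_i)+g^*(\xi(x_i))\big\}.
\]
We turn the right side into an integral. For $z\in A_i'$ we have $|z-y_i|\le m(z)/K$ and $|z-x_i|\le Cm(z)$. Therefore $\chi_if_1(y_i)-\chi(z)f_1(z)$ vanishes for $z\notin B_{5R}$, and otherwise has absolute value at most
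\[
\frac{C_\eta}K\big(m(z)^\alpha+M^\alpha\big)+\frac CRm(z)|f_1(z)|.
\]
By \eqref{U2} and H\"older's inequality, $\sum_i\chi_if_1(y_i)\approx\int\chi f_1$. The term $f_0$ is treated in the same way with the cells $A_i$. So is the last term, since $|\nabla(\chi g^*(\xi))|\le C_\eta M^\alpha/R$. Thus
\begin{equation}\label{gap}
\sum_i\chi_iG(v_i,\xi(x_i))\approx\int\chi\{\psi-\varphi+g^*(\xi)\}\approx\int\chi\{(\psi-\varphi)*\zeta_{\eta R}+g^*(\xi)\}.
\end{equation}
The second relation uses $|\chi*\zeta_{\eta R}-\chi|\le C\eta1_{B_{5R}}$ and $|\psi-\varphi|\le Cm^\alpha$.

Mollifying Lemma \ref{pot}(i) gives, for all $z$ and $u$,
\[
(\psi-\varphi)*\zeta_{\eta R}(z)\le g(u)+U(z-u)-U(z).
\]
For $z\in B_{4R}$ choose $u=J(\xi(z))$, so that $|u|\le C_\eta M\le R$. By \eqref{U1}, the right side is at most $-g^*(\xi(z))+C_\eta M^\alpha/K$. Hence the left side of \eqref{gap} is at most $C\eta\cE$. Now \eqref{hom1} and \eqref{U3} give
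\[
\int_{B_{5R/2}}|v-J(\xi)|^\alpha\le(C\kappa+C_\kappa\eta)\cE\qquad\text{for every }\kappa>0.
\]
This integral is therefore $o(1)\cE$, where $o(1)$ denotes a quantity bounded by a function of $\eta,d,\alpha$ that tends to zero with $\eta$.

\emph{Step 2: $U$ almost solves the equation.} Let $W$ minimize $\int_{B_{2R}}|\nabla W|^\beta$ subject to $W=U$ on $\partial B_{2R}$. Let $\theta=U-W$, extended by zero, and $\tilde\theta=\theta*\zeta_{\sigma R}$. Then $\tilde\theta$ is supported in $B_{5R/2}$, and
\[
\|\nabla W\|_{L^\beta}+\|\nabla\theta\|_{L^\beta}\le C\cE^{1/\beta},\qquad|\nabla\tilde\theta|+R|\nabla^2\tilde\theta|\le C_\eta M^{\alpha-1}.
\]
By \eqref{m}, both $\sum_i\tilde\theta(x_i)$ and $\sum_i\tilde\theta(y_i)$ are within $C_\eta\cE/K$ of $\int\tilde\theta$. For $z\in A_i$,
\[
|\tilde\theta(y_i)-\tilde\theta(x_i)-v_i\cdot\nabla\tilde\theta(z)|\le C_\eta M^{\alpha-1}K^{-1}m(z)1_{B_{3R}}(z).
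\]
Hence $\int v\cdot\nabla\tilde\theta\approx0$. Using \eqref{U3}, and then Step 1 with H\"older's inequality,
\[
\int J(\xi)\cdot\nabla\theta\approx\int J(\xi)\cdot\nabla\tilde\theta=\int v\cdot\nabla\tilde\theta+o(1)\cE=o(1)\cE.
\]
Since $\int J(\nabla W)\cdot\nabla\theta=0$, \eqref{hom2} gives $\int_{B_{2R}}|J(\xi)-J(\nabla W)|^\alpha=o(1)\cE$. By \eqref{lip}, $|J(\nabla W)|\le C_*M$ on $B_R$, with $C_*$ independent of $\eta$ and $K$. So $(V-C_*M)_+\le|v-J(\nabla W)|$ on $B_R$, and the lemma follows for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{CZ}]
We shall choose $\tau$, then $K$ as in Lemma \ref{comp}, and then $N$ large in terms of $K$. Put $F=(V+H)^\alpha$. Let $\cB_\lambda$ be the family of open balls $B$ with radius at least $N\lambda$ and $(F)_B>\lambda^\alpha$, and let $\Omega_\lambda$ be their union. All these objects are periodic, and we take volumes and integrals on $\mathbb T=\R^d/(2L\Z)^d$. Put $\lambda_0=C(F)_Q^{1/\alpha}$, with $C$ so large that for $\lambda\ge\lambda_0$ the balls of $\cB_\lambda$ have radius at most $L/5$.

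Fix $\lambda\ge\lambda_0$. For each $z\in\Omega_\lambda$, choose among the balls of $\cB_\lambda$ containing $z$ one whose radius exceeds half the supremum of their radii. By Vitali's lemma, the chosen balls have a disjoint subfamily whose fivefold enlargements cover $\Omega_\lambda$. Let $B_R$ be one of these enlargements. Then $N\lambda\le R\le L$, and $(F)_{B_r}\le\lambda^\alpha$ for all $r\ge R$.

Let $z\in B_{8R}$ and take $s$ from Lemma \ref{spread}, so that $(F)_{B(z,s)}\ge cs^\alpha$. If $s\ge R$, then $B(z,s)\subset B_{9s}$ and $s\le C\lambda$, which is impossible for large $N$. Thus $s<R$, and $s^{\alpha+d}\le C\lambda^\alpha R^d$. For large $N$ this gives
\[
m(z)\le s\le CN^{-\alpha/(\alpha+d)}R\le R/K.
\]
It also shows that $m\le C\mathcal M((V+H)1_{B_{9R}})$ on $B_{8R}$. So Lemma \ref{comp} applies, and $M\le C\lambda$ by the maximal theorem. Summing over the cover, we obtain $C_2=C_2(d,\alpha)$ with
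\[
\int_{\Omega_\lambda}(V-C_2\lambda)_+^\alpha\le C\tau\lambda^\alpha|\Omega_\lambda|.
\]

Let $f=(V-C_2\lambda)_+^\alpha1_{\Omega_\lambda}+H^\alpha1_{\{H>\lambda\}}$. There is $\Theta=\Theta(d,\alpha)\ge1$ such that $F\le\frac12\Theta^\alpha(\lambda^\alpha+f)$ on $\Omega_\lambda$. Every $B\in\cB_{\Theta\lambda}$ lies in $\Omega_\lambda$, and hence satisfies $(f)_B>\lambda^\alpha$. By Vitali's lemma again,
\[
|\Omega_{\Theta\lambda}|\le C\lambda^{-\alpha}\int f\le C\tau|\Omega_\lambda|+C\lambda^{-\alpha}\int_{\{H>\lambda\}}H^\alpha.
\]
The integral $I=\int_0^\infty\lambda^{q-1}|\Omega_\lambda|\,d\lambda$ is finite because $F$ is bounded. Multiply the last inequality by $\lambda^{q-1}$ and integrate over $\lambda\ge\lambda_0$. Since $q>\alpha$,
\[
\Theta^{-q}I\le\lambda_0^q|\mathbb T|+C\tau I+C_q\int H^q.
\]
Choose $\tau$ so that $C\tau\le\Theta^{-q}/2$. By Lemma \ref{apriori} and Jensen's inequality, $\lambda_0^q|\mathbb T|\le C_q\int H^q$. Therefore $I\le C_q\int H^q$.

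Finally, Lemma \ref{spread} shows that $\{m>N\lambda\}\subset\Omega_\lambda$ for large $N$. As $V\le2m$, we get $\int V^q\le q(2N)^qI$. The second bound of Lemma \ref{apriori} now yields \eqref{goal}.
\end{proof}

\section{Proof of the concentration results}\label{sec:conc}
\subsection{Monopartite case}\label{sec:mono}
We first bound the effect of adding one point, and then that of filling a whole cube. Repeated points are allowed.

\begin{lem}\label{one}
For nonempty $\omega\subset Q$ and $x\in Q$, $|T(\omega\cup\{x\})-T(\omega)|\le CR_\omega(x)^\alpha$.
\end{lem}

\begin{proof}
By Lemma \ref{local}, skipping $x$ in an optimal tour of $\omega\cup\{x\}$ costs at most $CR_\omega(x)^\alpha$. The other direction is trivial if $R_\omega(x)=L$. Otherwise $x$ lies in a non-sparse dyadic cube $S$ of side at most $2R_\omega(x)$. By Lemma \ref{pack}, an optimal tour of $\omega$ has an edge of length at most $2\operatorname{diam}S$ with tail in $S$. Insert $x$ into this edge.
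\end{proof}

Ordering $k$ points in a cube of side $s$ along a Peano curve, and using H\"older's inequality, gives a cyclic order $z_1,\dots,z_k$ with
\begin{equation}\label{SF}
\sum_i|z_i-z_{i+1}|^\alpha\le Cs^\alpha k^{(1-\alpha/d)_+}.
\end{equation}

\begin{lem}\label{many}
Let $S$ be a dyadic cube of side $s<L$, and suppose that no cube of larger side is sparse for $\omega$. If $\omega'$ consists of $k\ge1$ points of $S$, then
\[
|T(\omega\cup\omega')-T(\omega)|\le Cs^\alpha k^{(1-\alpha/d)_+}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{local}, the edges of both optimal tours have length at most $C_0s$. The parent of $S$ contains a point of $\omega$. Inserting $\omega'$ after this point, in the order \eqref{SF}, gives one inequality.

Conversely, delete $\omega'$ from the optimal tour of $\omega\cup\omega'$. This leaves $j\le k$ paths. Their $2j$ ends, counting a one-point path twice, lie in a cube of side $Cs$. Order the ends as $z_1,\dots,z_{2j}$ according to \eqref{SF}, and identify $z_{2i-1},z_{2i}$ to a node $i\in\Z/j\Z$. Regard the paths as red edges, and join $i$ to $i+1$ by a blue edge for each $i$.

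This multigraph is connected, and each node has red degree two and blue degree two. By Kotzig's argument \cite{Kot}, it has an Euler circuit with alternating colours: pair red with blue half-edges at each node, and merge two of the resulting closed trails by changing the pairing whenever they share a node. The circuit defines a tour of $\omega$. Each blue edge becomes an edge between two of the points $z_{2i-1},\dots,z_{2i+2}$, so \eqref{SF} bounds their total cost.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conc}]
Let $\omega$ be the sample in $Q$ and $T=T(\omega)$. By Markov's inequality it suffices to prove that, for all $p\ge2$,
\begin{equation}\label{Lp}
\|T-\E T\|_p\le C(\sqrt{pn}+p^{\alpha/d}).
\end{equation}
By \eqref{SF}, $T\le C(n+n^{\alpha/d})$. So we may assume that $n$ is large and $p\le n$.

Let $Z_s$ be the total volume of the sparse cubes of side $s$, for a sample of at least $n/3$ points. Write $e^{Z_s/48}=\prod_S\big(1+(e^{s^d/48}-1)1_{\{S\text{ sparse}\}}\big)$ and expand. For $s^d\ge6(k_0+1)$, \eqref{chernoff} gives $\E e^{Z_s/48}\le\exp(ne^{-s^d/48})$. For smaller $s$ we use $Z_s\le n$. Hence, for all $s$ and all $p'\ge1$,
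\begin{equation}\label{Z}
\|Z_s\|_{p'}\le C(ne^{-s^d/48}+p').
\end{equation}
Let $\rho$ be the smallest dyadic side with $ne^{-\rho^d/48}\le p$. Then $\rho^d\le C\log(en/p)$, so that $p\rho^\alpha\le C\sqrt{pn}$.

As in \cite{Nak}, we fill the large vacant regions. Let $\bar\omega$ be obtained from $\omega$ by adding $k_0+2$ prescribed points to each sparse cube of side $\rho$, and put $\bar T(\omega)=T(\bar\omega)$. The maximal sparse cubes of side at least $\rho$ are disjoint and have total volume $Z_\rho$. Fill them one at a time, in decreasing order of size. By Lemma \ref{many}, filling a cube of side $s$ changes the optimal cost by at most $Cs^{\max\{\alpha,d\}}$. Thus $|T-\bar T|\le CZ_\rho^{\max\{\alpha/d,1\}}$, and \eqref{Z} gives
\begin{equation}\label{fill}
\|T-\bar T\|_p\le C(p+p^{\alpha/d}).
\end{equation}

Next, for any nonempty $\omega$ and any $x\in Q$,
\begin{equation}\label{diff}
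|\bar T(\omega\cup\{x\})-\bar T(\omega)|\le C\min\{R_\omega(x),\rho\}^\alpha.
\end{equation}
Indeed, Lemma \ref{one} gives this bound for adding $x$ to $\bar\omega$. We may then have to remove $k_0+2$ artificial points, which changes the cost by at most $C\rho^\alpha$, again by Lemma \ref{one}. This happens only if the cube of side $\rho$ containing $x$ was sparse, and then $R_\omega(x)\ge\rho$.

Split the sample into two halves $\omega_1,\omega_2$, each of size at least $n/3$, and condition on $\omega_1$. Put $w=C\min\{R_{\omega_1},\rho\}^\alpha$. By \eqref{diff}, moving a point of $\omega_2$ from $x$ to $x'$ changes $\bar T$ by at most $w(x)+w(x')$. The martingale that reveals $\omega_2$ point by point therefore has increments at most $C\rho^\alpha$, and the sum of their conditional variances is at most $\Sigma:=4\int_Qw^2$. Freedman's inequality \cite{Fre} bounds the conditional probability of a deviation $t$ by $2\exp(-ct^2/(\Sigma+\rho^\alpha t))$. Consequently
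\[
\|\bar T-\E[\bar T\mid\omega_1]\|_p\le C\sqrt p\,\|\Sigma\|_p^{1/2}+Cp\rho^\alpha.
\]
For a dyadic side $s>1$, the set $\{R_{\omega_1}\ge s\}$ is covered by bounded dilates of the maximal sparse cubes of side at least $s$. Its volume is thus at most $CZ_s(\omega_1)$. By \eqref{Z},
\[
\|\Sigma\|_p\le Cn+C\sum_{s\le\rho}s^{2\alpha}(ne^{-s^d/48}+p)\le C(n+p\rho^{2\alpha}).
\]
Hence $\|\bar T-\E[\bar T\mid\omega_1]\|_p\le C\sqrt{pn}$, and the same holds for $\omega_2$. By independence,
\[
\E[\bar T\mid\omega_1]-\E\bar T=\E\big[\bar T-\E[\bar T\mid\omega_2]\ \big|\ \omega_1\big].
\]
So $\|\bar T-\E\bar T\|_p\le C\sqrt{pn}$. Together with \eqref{fill}, this proves \eqref{Lp}.
\end{proof}

\subsection{Bipartite case}
We return to the unit cube. As anticipated in \cite{DMT}, the moment bound can be combined with a Poincar\'e inequality.

\begin{proof}[Proof of Theorem \ref{concb}]
Let $p\ge2$. For the uniform measure on a unit cube of any dimension, Lipschitz functions satisfy $\|f-\E f\|_p\le C\sqrt p\,\||\nabla f|\|_p$ with an absolute constant. This is the Maurey--Pisier inequality for Gaussian measure \cite{Pis}, transferred coordinatewise by the Gaussian distribution function.

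The function $T_n^\bi$ is a minimum of finitely many $C^1$ functions of the points. So $|\nabla T_n^\bi|^2\le C\sum_{e\in\pi_n^\bi}|e|^{2\alpha-2}$ almost everywhere. By H\"older's inequality and Corollary \ref{mom},
\[
\E|T_n^\bi-\E T_n^\bi|^p\le C_pn^{p/2-1}\,\E\sum_{e\in\pi_n^\bi}|e|^{(\alpha-1)p}\le C_p(\sqrt n\,r_n^{\alpha-1})^p.
\]
Markov's inequality completes the proof.
\end{proof}

\section{Proof of the limit theorem}\label{sec:limit}
The edge bound allows us to join tours in neighbouring cells cheaply. To balance the two samples in each cell, we use a recursive coupling in the spirit of \cite{AKT}.

\begin{proof}[Proof of Theorem \ref{limit}]
Put $a_n=(n^{\alpha/d-1}\E T_n^\bi)^{1/\alpha}$. This sequence is bounded above by Corollary \ref{mom}. It is bounded away from zero because the edges at $X_i$ have length at least $\min_j|X_i-Y_j|$. By Theorem \ref{concb} and the Borel--Cantelli lemma, it suffices to show that $a_n$ converges.

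Fix $n$, let $N\to\infty$, and put $k=\lfloor(N/n)^{1/d}\rfloor$. Divide a cube of volume $N$ into $k^d$ equal cubic cells. Starting from the whole cube, repeatedly cut a box of cells across a longest side, as evenly as possible, until single cells remain. All boxes so obtained have aspect ratio at most $3$. List the cells so that each box is an interval of the list. In the $j$-th cell place
\[
\lfloor jN/k^d\rfloor-\lfloor(j-1)N/k^d\rfloor
\]
independent uniform points of each type. A box $B$ then holds $|B|+O(1)$ points of each type. All but $o(k^d)$ cells hold $n$ of each type, and the others hold $n+1$.

Take an optimal bipartite tour in each cell, and a path through all cells in which consecutive cells share a face. For each such face, select in each of its two cells the forward edge whose tail is nearest to the centre of the face, or second nearest if that edge is already selected. Exchanging the heads of the two edges at every face merges all the tours into one.

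The distances from the selected tails to the centres have bounded $\alpha$-th moments. By Corollary \ref{mom} with $q=2\alpha$, the longest edge in a cell has $\alpha$-th moment at most $C\sqrt n$. The expected cost of the merged tour is therefore at most $N(a_n^\alpha+Cn^{-1/2}+o(1))$.

We now move the points of each type, independently for the two types, so that they become a uniform sample of the whole cube. Suppose that the two parts of a box $B$ carry independent uniform samples. Replace the coordinates perpendicular to the cut by a fresh uniform sample along that side of $B$, preserving their order. The remaining coordinates are uniform and independent of the replaced ones, so the result is a uniform sample of $B$.

By the Dvoretzky--Kiefer--Wolfowitz inequality, the empirical distribution functions of the old and of the new coordinates are within $C|B|^{-1/2}$ of the uniform one, in the $L^\alpha$ norm of the supremum distance. So the largest displacement in this step has $L^\alpha$ norm at most $C|B|^{1/d-1/2}$. The volumes of the boxes containing a given cell grow geometrically, and $d\ge3$. Hence the total displacement of each point has $L^\alpha$ norm at most $Cn^{1/d-1/2}$.

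Keeping the order of the merged tour, Minkowski's inequality gives
\[
\limsup_{N\to\infty}a_N\le(a_n^\alpha+Cn^{-1/2})^{1/\alpha}+Cn^{1/d-1/2}.
\]
Taking the lower limit as $n\to\infty$ finishes the proof.
\end{proof}

\end{document}
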